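\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Entropy and the Gaussian codimension of mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality between the entropy of a submanifold and the oscillation of its Gauss map, with constants independent of the dimension and the codimension. We deduce that a singularity model of entropy $\lambda$ lies, apart from a set of small Gaussian measure, within distance $O(\sqrt{\log\lambda})$ of $O(\lambda^{1+\epsilon})$ planes. The order of the distance is optimal, and so is the number of planes up to $\epsilon$. For stable self-shrinkers one plane suffices, and the entropy is exponential in the Gaussian codimension.
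\end{abstract}

\maketitle

\section{Introduction}

Let $x:\Sigma^n\to\R^N$ be a properly immersed submanifold with mean curvature vector $\vec{\mathbf H}$. Its Gaussian area and its entropy \cite{CM1} are
\[
F(\Sigma)=(4\pi)^{-\frac n2}\int_\Sigma e^{-\frac{|x|^2}{4}}\,d\mathrm{vol},
\qquad
\lambda(\Sigma)=\sup_{c>0,\ y\in\R^N}F(c\Sigma+y)\ge1 .
\]
By Huisken's monotonicity formula \cite{H}, the entropy does not increase under mean curvature flow, and singularities are modeled on self-shrinkers, the solutions of
\begin{equation}\label{shrinker}
\vec{\mathbf H}+\tfrac12x^\perp=0 .
\end{equation}
A self-shrinker has $\lambda=F$. The cone over a closed minimal submanifold $M^\ell$ of the unit sphere solves \eqref{shrinker}, and its entropy is $\vol(M)/\vol(S^\ell)$.

A basic problem in higher codimension is to find how many directions of $\R^N$ a solution of given entropy can use. Cheng, Li and Yau \cite{CLY} proved that a linearly full minimal submanifold $M^\ell\subset S^{\ell+m}$ has $\vol(M)\ge(1+c_\ell m)\vol(S^\ell)$, and Ge and Li \cite{GL} recently improved the dependence on $\ell$. Colding and Minicozzi \cite{CM2} proved that an ancient flow of entropy $\lambda$ lies in an affine subspace of dimension at most $C_n\lambda$. For closed shrinking surfaces, Wang \cite{W} obtained the explicit bound $\frac{27}{4}\lambda-3$. These estimates are linear in the entropy, and their constants depend on the dimension. They also leave open how the solution sits inside the subspace that it spans.

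In this paper we answer the last question in the sense of Gaussian measure, uniformly in $n$ and $N$. It turns out that linear growth comes only from taking unions of planes, and that the deviation from such a union is logarithmic in the entropy.

Throughout, a \emph{submanifold} is either smooth and properly immersed with finite entropy, or the cone (with its vertex removed) over a closed immersed minimal submanifold of the sphere, of positive dimension. We write $P(x)$ for the orthogonal projection of $\R^N$ onto $T_x\Sigma$, and $P^\perp=I-P$. The projection onto a linear subspace $V$ is $P_V$. Matrices carry the Hilbert--Schmidt norm.

\begin{defn}
Set $d\rho=(4\pi)^{-n/2}e^{-|x|^2/4}d\mathrm{vol}$ and $\gamma=\rho/F(\Sigma)$. Let
\[
\phi=\vec{\mathbf H}+\tfrac12x^\perp,\qquad
\beta^2=\int_\Sigma|\phi|^2d\gamma,\qquad
\bar P=\int_\Sigma P\,d\gamma .
\]
The \emph{excess} of $\Sigma$ at $x$ over an $n$-dimensional linear subspace $V$ is
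\[
\cE(x,V)=|P(x)-P_V|^2+\dist(x,V)^2 .
\]
The \emph{Gaussian codimension} of $\Sigma$ is
\[
\kappa=\int_\Sigma|P-\bar P|^2d\gamma=n-|\bar P|^2 .
\]
\end{defn}

\noindent One always has $\kappa\le n(N-n)/N$, with equality when $\bar P$ is a multiple of the identity. For example, the round sphere has $\kappa=n/(n+1)$.

Consider the drift Laplacian $\cL=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$, which is self-adjoint on $L^2(\gamma)$. Let $\sigma$ be the spectral measure of the Gauss map $P$ for $-\cL$, so that
\begin{equation}\label{sigma}
\int_\Sigma\langle P,e^{t\cL}P\rangle\,d\gamma=\int_{[0,\infty)}e^{-\mu t}\,d\sigma(\mu).
\end{equation}
Our first result says that the logarithm of the entropy controls everything in $\sigma$ except its lowest frequencies.

\begin{thm}\label{thm_gauss}
Let $\Sigma^n\subset\R^N$ be a submanifold of entropy $\lambda$. Then
\begin{equation}\label{gauss_general}
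\int\frac{\mu}{1+\mu}\,d\sigma(\mu)\le400\,(\log\lambda+\beta^2).
\end{equation}
If $\Sigma$ is a self-shrinker, then
\begin{equation}\label{gauss_shrinker}
\int g(\mu)\,d\sigma(\mu)\le\log\lambda,
\qquad\text{where}\quad
g(\mu)=\frac12\sum_{j=1}^\infty\frac{\mu}{(j+1)(j+\mu)} .
\end{equation}
\end{thm}

The low frequencies distinguish different sheets of $\Sigma$. They can be separated with the help of Brendle's logarithmic Sobolev inequality \cite{Br}, and this leads to our main theorem.

\begin{thm}\label{thm_planes}
There is an absolute constant $C$ with the following property. Let $\Sigma^n\subset\R^N$ be a submanifold with entropy at most $\lambda$ and $\beta\le1$, and let $\epsilon,\delta\in(0,1)$. Then there are $n$-dimensional linear subspaces $V_1,\dots,V_k$ with
\begin{equation}\label{count}
k\le e^{C/\delta}\lambda^{1+\epsilon}
\end{equation}
such that, outside a set of $\gamma$-measure at most $\delta$,
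\begin{equation}\label{close}
\min_{1\le i\le k}\cE(x,V_i)\le\frac{C}{\epsilon\delta^2}\,(\log\lambda+\beta^2).
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Even for closed embedded self-shrinkers, the exponent $1+\epsilon$ cannot be replaced by a number less than $1$, and $\log\lambda$ cannot be replaced by $o(\log\lambda)$. See Examples \ref{ex_union} and \ref{ex_product}.
\item On a self-shrinker, a typical point has $|x|^2$ of order $n$, and two tangent planes can have $|P(x)-P(y)|^2=2n$. So the theorem has content when the dimension and the codimension are both large compared with $\log\lambda$. In contrast with Allard's estimates \cite{A}, the density need not be close to one.
\end{enumerate}
\end{rem}

Since $\beta^2$ is the dissipation in Huisken's formula, Theorem \ref{thm_planes} applies to every flow at most scales.

\begin{cor}\label{cor_flow}
Let $M_t$, $t_1<t<t_0$, be a smooth mean curvature flow of properly immersed submanifolds of entropy at most $\lambda$, where $t_1=-\infty$ is allowed. Suppose that its Gaussian density at $(x_0,t_0)$ is at least one, and set $\Sigma_\tau=\tau^{-1/2}(M_{t_0-\tau}-x_0)$. Then Theorem \ref{thm_planes} applies to $\Sigma_\tau$ for all $\tau$ outside a set $Z$ with $\int_Z d\tau/\tau\le\log\lambda$.

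Moreover, \eqref{count} and \eqref{close} hold with $\beta=0$ for the time $-1$ slice, smooth or not, of every tangent flow at $(x_0,t_0)$. If $t_1=-\infty$, the same is true of every blow-down.
\end{cor}

For minimal submanifolds of spheres we get a concentration statement.

\begin{cor}\label{cor_sphere}
Let $M^\ell$ be a closed immersed minimal submanifold of a unit sphere with $\vol(M)\le\lambda\vol(S^\ell)$, and let $\epsilon,\delta\in(0,1)$. Then all but a fraction $\delta$ of the volume of $M$ lies within distance
\[
\frac C\delta\sqrt{\frac{\log\lambda}{\epsilon\,\ell}}
\]
of a union of at most $e^{C/\delta}\lambda^{1+\epsilon}$ great $\ell$-spheres. Here $C$ is an absolute constant.
\end{cor}

We turn to singularities that cannot be perturbed away. Colding and Minicozzi \cite{CM3} bounded the entropy and codimension of closed $F$-stable shrinking surfaces in terms of the genus. Braxton, Lee and Zhu \cite{BLZ} showed that in higher codimension there are $F$-stable shrinkers other than planes and spheres. We use only one consequence of stability, namely the Poincar\'e inequality
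\begin{equation}\label{gap}
\int_\Sigma|\nabla f|^2d\gamma\ge\frac12\int_\Sigma f^2d\gamma
\qquad\text{whenever}\quad\int_\Sigma f\,d\gamma=0 .
\end{equation}

\begin{thm}\label{thm_gap}
Let $\Sigma^n\subset\R^N$ be a self-shrinker satisfying \eqref{gap}, for instance one that is $F$-stable as a submanifold of $\R^{N+1}$. Then
\begin{equation}\label{exponential}
\lambda(\Sigma)\ge\Big(\frac{2}{\sqrt e}\Big)^{\kappa},
\end{equation}
and there is a single $n$-dimensional subspace $V$ with
$\int_\Sigma\cE(x,V)\,d\gamma\le21\log\lambda(\Sigma)$.
\end{thm}

Call a minimal submanifold $M$ of the sphere \emph{balanced} if $\int_Mx\otimes x$ is a multiple of the identity. This holds whenever the symmetry group of $M$ acts irreducibly on the ambient Euclidean space. For balanced immersions by first eigenfunctions, the linear bound of Cheng, Li and Yau becomes exponential in the range $m\le\ell$.

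\begin{cor}\label{cor_balanced}
Let $M^\ell\subset S^{\ell+m}$ be a closed, connected, balanced minimal submanifold whose first positive Laplace eigenvalue is $\ell$. Then
\[
\vol(M)\ge\Big(\frac2{\sqrt e}\Big)^{\frac{(\ell+1)m}{\ell+1+m}}\vol(S^\ell).
\]
If $\ell\ge6$ and $m\ge3$, or if $\ell\ge4$ and $m\ge4$, then $M$ has greater volume than the smallest minimal Clifford hypersurface of dimension $\ell$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The base $2/\sqrt e\approx1.213$ in \eqref{exponential} cannot be replaced by a number greater than $\sqrt2$. See Example \ref{ex_product}.
\item Colding and Minicozzi \cite{CM2} conjectured that the round sphere has the least entropy among closed self-shrinkers of any codimension. This is known for hypersurfaces \cite{CIMW}, for projective planes \cite{Be} and for two-spheres \cite{W}. Since $\lambda(S^n)\le4/e$ for $n\ge2$, Theorem \ref{thm_gap} confirms it when $n\ge2$, $\kappa\ge2$ and \eqref{gap} holds. Likewise, Corollary \ref{cor_balanced} extends the Solomon--Yau bound, proved for hypersurfaces in \cite{O}, to a class of submanifolds of higher codimension. We do not settle either question in general.
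\end{enumerate}
\end{rem}

Section 2 contains the proof of Theorem \ref{thm_gauss}. In Section 3 we prove Theorem \ref{thm_planes} and Corollaries \ref{cor_flow} and \ref{cor_sphere}, and give the examples. Theorem \ref{thm_gap} and Corollary \ref{cor_balanced} are proved in Section 4.

\section{Entropy inequalities}

On every submanifold in our sense there are cutoff functions
\begin{equation}\label{cutoff}
\chi_j\in C_c^\infty(\Sigma),\qquad 0\le\chi_j\le1,\qquad\chi_j\to1,\qquad\int_\Sigma|\nabla\chi_j|^2d\gamma\to0 .
\end{equation}
At the vertex of a cone one uses a logarithmic cutoff. We take the Friedrichs extension of $\cL$. By \eqref{cutoff}, the diffusion $X_t$ with generator $\cL$ does not explode, and it is reversible with respect to $\gamma$. We write $\E_y$ for the expectation when $X_0=y$, and $\E$ when $X_0$ has law $\gamma$. Points of $\Sigma$ are identified with their position vectors in formulas. For a smooth function $G$ on $\R^N$,
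\begin{equation}\label{ambient}
\cL G=\tr(P\,D^2G)+\langle\phi-\tfrac12x,DG\rangle .
\end{equation}

For $s>0$ put $r=e^{-s/2}$ and $q=r^2$. For $p,x\in\Sigma$ define
\begin{align*}
K(p,x,s)&=(1-q)^{-\frac n2}\exp\Big(-\frac{q|x|^2-2r\langle x,p\rangle+q|p|^2}{4(1-q)}\Big),\\
\xi(p,x,s)&=\frac{r}{2(1-q)}\,P^\perp(x)(p-rx).
\end{align*}
The kernel $K$ is symmetric in $p$ and $x$, and
\begin{equation}\label{K_gauss}
K(p,x,s)\,d\rho(x)=(4\pi(1-q))^{-\frac n2}\,e^{-\frac{|x-rp|^2}{4(1-q)}}\,d\mathrm{vol}(x).
\end{equation}
In particular $\int K(p,x,s)\,d\rho(x)\le\lambda$. The next lemma is a pointwise form of Huisken's formula. For shrinking surfaces it appears in \cite[Section 3]{W}, where the right hand side is dropped to obtain a heat kernel comparison in the manner of \cite{CLY}. Here we need to keep that term.

\begin{lem}\label{lem_pointwise}
With $\cL$ acting in $x$, we have
$(\partial_s-\cL)K=(|\xi|^2-\langle\phi,\xi\rangle)K$.
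\end{lem}

\begin{proof}
Write $K=(1-q)^{-n/2}e^{h}$. Then
\[
Dh=\frac{r(p-rx)}{2(1-q)},\qquad D^2h=-\frac{q}{2(1-q)}I,
\]
and
\[
\partial_sh=\frac{q|x|^2+q|p|^2-r(1+q)\langle x,p\rangle}{4(1-q)^2}=|Dh|^2-\tfrac12\langle x,Dh\rangle .
\]
Using \eqref{ambient}, we get
\begin{align*}
K^{-1}\partial_sK&=-\frac{nq}{2(1-q)}+|Dh|^2-\tfrac12\langle x,Dh\rangle,\\
K^{-1}\cL K&=-\frac{nq}{2(1-q)}+|P\,Dh|^2+\langle\phi-\tfrac12x,Dh\rangle .
\end{align*}
Subtract, and note that $\xi=P^\perp Dh$ and that $\phi$ is normal.
\end{proof}

We now integrate this identity along the diffusion and average over the center $p$ with the weight $\gamma$.

\begin{prop}\label{prop_FK}
Assume $\beta<\infty$. For $T>0$ and $0<\eta<1$,
\begin{equation}\label{FK}
(1-\eta)\int_0^T\E|\xi(X_0,X_s,s)|^2ds\le\log\lambda+\frac{T\beta^2}{4\eta}.
\end{equation}
\end{prop}

\begin{proof}
Fix $p\in\Sigma$ and $0<s_0<T$, and set
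\[
U_p(x,s)=(1-\eta)|\xi(p,x,s)|^2-\frac{|\phi(x)|^2}{4\eta}.
\]
Lemma \ref{lem_pointwise} gives $(\partial_s-\cL)K\ge U_pK$. By It\^o's formula,
\[
K(p,X_t,T-t)\exp\Big(\int_0^tU_p(X_v,T-v)\,dv\Big),\qquad0\le t\le T-s_0,
\]
is a positive local supermartingale, and hence a supermartingale. Compare its expectations at the two endpoints, integrate over the starting point with respect to $\rho$, and reverse time. This gives
\begin{equation}\label{FK1}
\lambda\ge\int_\Sigma K(p,y,s_0)\,\E_y\exp\Big(\int_{s_0}^TU_p(X_{s-s_0},s)\,ds\Big)\,d\rho(y).
\end{equation}

Fix a compact set $\Omega\subset\Sigma$. Let $B_p$ be the intrinsic ball about $p$ of a small fixed radius, chosen so that these balls are graphs of small slope for $p$ in a neighborhood of $\Omega$. By \eqref{K_gauss},
\[
m(p,s_0):=\int_{B_p}K(p,y,s_0)\,d\rho(y)\longrightarrow1\qquad(s_0\to0),
\]
uniformly for such $p$. The probability measures
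\[
d\nu_{p,s_0}=m(p,s_0)^{-1}1_{B_p}K(p,\cdot,s_0)\,d\rho
\]
converge weakly to the point mass at $p$. By the symmetry of $K$,
\begin{equation}\label{marginal}
\int_\Omega\nu_{p,s_0}\,d\gamma(p)\le(1+o(1))\,\gamma\qquad\text{as measures}.
\end{equation}

Restrict the integral in \eqref{FK1} to $B_p$, apply Jensen's inequality, and integrate over $p\in\Omega$. Since $\gamma$ is invariant, \eqref{marginal} bounds the contribution of $|\phi|^2$ by $(1+o(1))T\beta^2/(4\eta)$. Therefore
\begin{multline*}
(1-\eta)\int_\Omega\int_{s_0}^T\int_\Sigma\E_y|\xi(p,X_{s-s_0},s)|^2\,d\nu_{p,s_0}(y)\,ds\,d\gamma(p)\\
\le\log\lambda+\frac{T\beta^2}{4\eta}+o(1).
\end{multline*}
The heat kernel of $\cL$ is continuous for positive times. So for fixed $p$ and $s$, the function $(y,t)\mapsto\E_y|\xi(p,X_t,s)|^2$ is lower semicontinuous on $\Sigma\times(0,\infty)$. Let $s_0\to0$ using Fatou's lemma, and then let $\Omega$ increase to $\Sigma$. This proves \eqref{FK}.
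\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gauss}]
We may assume $\beta<\infty$. By \eqref{sigma},
\begin{equation}\label{D}
D(v):=\E\tr\big(P^\perp(X_0)P(X_v)\big)=\int(1-e^{-\mu v})\,d\sigma(\mu).
\end{equation}
By reversibility we may exchange $X_0$ and $X_s$, so
\begin{equation}\label{reverse}
\E|\xi(X_0,X_s,s)|^2=\frac{q}{4(1-q)^2}\,\E|P^\perp(X_0)(X_s-rX_0)|^2 .
\end{equation}
Since $\cL x=\phi-x/2$ and $\langle\nabla x_i,\nabla x_j\rangle=P_{ij}$, we have
\begin{equation}\label{ito}
X_s-rX_0=\int_0^se^{-\frac{s-v}2}\,dY_v+\int_0^se^{-\frac{s-v}2}\phi(X_v)\,dv,
\end{equation}
where $Y$ is an $\R^N$-valued martingale with $d\langle Y_i,Y_j\rangle_v=2P_{ij}(X_v)\,dv$.

The projection $P^\perp(X_0)$ is known at time $0$. By It\^o's isometry, its action on the first term in \eqref{ito} has mean square $2\int_0^se^{-(s-v)}D(v)\,dv$. The second term has $L^2$ norm at most $2(1-r)\beta$. Define $A(s)\ge0$ by
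\[
A(s)^2=\frac{q}{2(1-q)^2}\int_0^se^{-(s-v)}D(v)\,dv=\frac1{2(e^s-1)^2}\int_0^se^vD(v)\,dv .
\]
Then \eqref{reverse} gives
\begin{equation}\label{A}
A(s)\le\big(\E|\xi(X_0,X_s,s)|^2\big)^{1/2}+\frac\beta2 .
\end{equation}

Suppose first that $\Sigma$ is a self-shrinker, so that $\beta=0$. Letting $\eta\to0$ and $T\to\infty$ in \eqref{FK}, we obtain
\begin{align*}
\log\lambda\ge\int_0^\infty A(s)^2ds
&=\frac12\int_0^\infty D(v)\,e^v\int_v^\infty\frac{ds}{(e^s-1)^2}\,dv\\
&=\frac12\sum_{j=1}^\infty\frac j{j+1}\int_0^\infty e^{-jv}D(v)\,dv .
\end{align*}
Since $\int_0^\infty e^{-jv}(1-e^{-\mu v})\,dv=\frac{\mu}{j(j+\mu)}$, inserting \eqref{D} gives \eqref{gauss_shrinker}.

In general, take $T=1$ and $\eta=\frac12$ in \eqref{FK}. Together with \eqref{A} this yields
\[
\int_0^1A(s)^2ds\le2(2\log\lambda+\beta^2)+\tfrac12\beta^2\le4(\log\lambda+\beta^2).
\]
For $0\le v\le1$ we have $1-e^{-\mu v}\ge v(1-e^{-\mu})\ge v\mu/(1+\mu)$. Keeping only $v\le\frac12\le s$, we find
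\[
\int_0^1A(s)^2ds\ge\frac1{4(e-1)^2}\int_0^{1/2}D(v)\,dv\ge\frac1{96}\int\frac\mu{1+\mu}\,d\sigma(\mu).
\]
This proves \eqref{gauss_general}.
\end{proof}

\section{Approximation by planes}

We need two published results. The constants in both are independent of the dimension.

\begin{thm}[Brendle \cite{Br}]\label{thm_brendle}
Let $\Sigma^n$ be a closed embedded submanifold of a Euclidean space of any dimension. Then every positive smooth function $f$ satisfies
\[
\int f\log f\,d\rho-\Big(\int f\,d\rho\Big)\log\Big(\int f\,d\rho\Big)
\le\int\frac{|\nabla f|^2}{f}\,d\rho+\int f|\phi|^2d\rho .
\]
\end{thm}

\begin{thm}[Guo, Shamai and Verd\'u \cite{GSV}]\label{thm_GSV}
Let $Z$ be a bounded random vector in a Euclidean space, let $G$ be an independent standard Gaussian vector, and put $W_\theta=\sqrt\theta Z+G$. Then the mutual information of $Z$ and $W_\theta$ is
\[
\frac12\int_0^\theta\E\big|Z-\E[Z\mid W_t]\big|^2dt,
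\]
and the integrand is nonincreasing in $t$.
\end{thm}

For a positive function $f$ on $\Sigma$, set
\[
J(f)=\int_\Sigma\Big(\frac{|\nabla f|^2}f+f|\phi|^2\Big)d\gamma .
\]

\begin{lem}\label{lem_LSI}
Let $\Sigma$ be a submanifold with entropy at most $\lambda$ and $\beta<\infty$. Let $f$ be smooth, positive and bounded, with $\int f\,d\gamma=1$ and $J(f)<\infty$. Then
\begin{equation}\label{LSI}
\int f\log f\,d\gamma\le\log\lambda+J(f),
\end{equation}
and for $t\ge2$,
\begin{equation}\label{tail}
\int_{\{f>\lambda e^t\}}f\,d\gamma\le\frac{eJ(f)+1}{t-1}.
\end{equation}
Moreover, for every $n$-dimensional subspace $V$,
\begin{equation}\label{height}
\int\dist(x,V)^2f\,d\gamma\le2\int|P-P_V|^2f\,d\gamma+8J(f).
\end{equation}
\end{lem}

\begin{proof}
We first claim that if $v$ is bounded and locally Lipschitz, has finite Dirichlet energy, and satisfies $\int v^2d\gamma\le1$, then
\begin{equation}\label{LSIv}
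\int v^2\log\frac{v^2}\lambda\,d\gamma\le\int\big(4|\nabla v|^2+v^2|\phi|^2\big)\,d\gamma .
\end{equation}
By \eqref{cutoff} and smoothing, it suffices to treat $v\in C_c^\infty(\Sigma)$. A compact domain containing the support becomes embedded after an arbitrarily $C^2$-small perturbation in a larger Euclidean space. By doubling a slightly larger domain, it is then contained in a closed embedded submanifold. Apply Theorem \ref{thm_brendle} there to $v^2/F(\Sigma)+c$, let $c\downarrow0$, and remove the perturbation. Since $F(\Sigma)\le\lambda$ and $m\log m\le0$ for $m=\int v^2d\gamma$, we get \eqref{LSIv}.

The choice $v=\sqrt f$ gives \eqref{LSI}. Next choose $v=(\sqrt f-\sqrt\lambda)_+$, for which the right hand side of \eqref{LSIv} is at most $J(f)$. The set $\{v>0\}$ has measure at most $1/\lambda$, and $v^2\log(v^2/\lambda)\ge-\lambda/e$ on it. On $\{f>\lambda e^t\}$ we have $v^2\ge(1-e^{-1})^2f\ge f/e$. Hence
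\[
\frac{t-1}e\int_{\{f>\lambda e^t\}}f\,d\gamma-\frac1e\le J(f),
\]
which is \eqref{tail}.

Finally let $Q=I-P_V$, so that $|Qx|=\dist(x,V)$ and $2\tr(QP)=|P-P_V|^2$. By \eqref{ambient},
\[
\cL|Qx|^2=|P-P_V|^2+2\langle\phi,Qx\rangle-|Qx|^2 .
\]
Multiply by $f$ and integrate by parts, which is justified by \eqref{cutoff}. We get
\[
\int|Qx|^2f\,d\gamma=\int|P-P_V|^2f\,d\gamma+2\int\langle\phi+\nabla\log f,Qx\rangle f\,d\gamma .
\]
The last term is at most $\frac12\int|Qx|^2f\,d\gamma+4J(f)$, and \eqref{height} follows.
\end{proof}

We now split $\gamma$ into pieces, each close to one plane, by conditioning on a noisy observation of the smoothed Gauss map. Decomposing a measure by such observations is an idea of Eldan \cite{E}. We use it in the information-theoretic form given by El Alaoui and Montanari \cite{EM}.

\begin{prop}\label{prop_decomp}
Let $\Sigma$ be as in Lemma \ref{lem_LSI}, put $L=\log\lambda+\beta^2$, and let $0<\theta\le1/400$. There are a probability measure $\pi$, densities $f_w$ as in Lemma \ref{lem_LSI}, and $n$-dimensional subspaces $V_w$, such that $\int f_w\,d\pi(w)=1$ on $\Sigma$ and
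\begin{align}
\int J(f_w)\,d\pi(w)&\le400\,\theta L+\beta^2,\label{meanJ}\\
\iint\cE(x,V_w)f_w(x)\,d\gamma(x)\,d\pi(w)&\le\frac{50L}\theta .\label{meanE}
\end{align}
\end{prop}

\begin{proof}
Let $\Phi=(1-\cL)^{-1}P$. This is a smooth bounded map from $\Sigma$ to the symmetric matrices. Set
\[
a=\int|P-\Phi|^2d\gamma,\qquad b=\int|\nabla\Phi|^2d\gamma .
\]
By the spectral theorem and \eqref{gauss_general},
\begin{equation}\label{ab}
a+b=\int\frac{\mu^2+\mu}{(1+\mu)^2}\,d\sigma(\mu)\le400L .
\end{equation}

Let $X$ have law $\gamma$, let $G$ be an independent standard Gaussian vector in the space of symmetric matrices, and put $W=\sqrt\theta\,\Phi(X)+G$. Let $\pi$ be the law of $W$, and let $f_w\gamma$ be the law of $X$ given $W=w$. Thus $f_w$ is a constant multiple of $\exp(-\frac12|w-\sqrt\theta\,\Phi|^2)$, and
\[
\nabla\log f_W(X)=\sqrt\theta\,\langle G,\nabla\Phi(X)\rangle .
\]
It follows that $\int J(f_w)\,d\pi=\theta b+\beta^2$, which gives \eqref{meanJ}.

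The mutual information of $\Phi(X)$ and $W$ is $\iint f_w\log f_w\,d\gamma\,d\pi$. By \eqref{LSI} it is at most $L+\theta b$. So Theorem \ref{thm_GSV} gives
\[
\E\big|\Phi(X)-\E[\Phi(X)\mid W]\big|^2\le\frac{2L}\theta+2b .
\]
Let $\bar P_w=\int Pf_w\,d\gamma$. The conditional expectation is the best $L^2$ approximation by a function of $W$, so by \eqref{ab},
\begin{equation}\label{variance}
\int(n-|\bar P_w|^2)\,d\pi=\E|P(X)-\bar P_W|^2\le2a+4b+\frac{4L}\theta\le\frac{8L}\theta .
\end{equation}

Choose $V_w$, measurably in $w$, to be spanned by eigenvectors for the $n$ largest eigenvalues of $\bar P_w$. Since $0\le\bar P_w\le I$ and $\tr\bar P_w=n$, we have $\langle P_{V_w},\bar P_w\rangle\ge|\bar P_w|^2$. Therefore
\begin{equation}\label{tilt}
\int|P-P_{V_w}|^2f_w\,d\gamma=2n-2\langle P_{V_w},\bar P_w\rangle\le2(n-|\bar P_w|^2).
\end{equation}
Combining \eqref{height}, \eqref{meanJ}, \eqref{variance} and \eqref{tilt}, we see that the left hand side of \eqref{meanE} is at most $48L/\theta+16L\le50L/\theta$.
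\end{proof}

The pieces are converted into a finite list of planes by Shannon's random coding argument.

\begin{proof}[Proof of Theorem \ref{thm_planes}]
Apply Proposition \ref{prop_decomp} with $\theta=\epsilon\delta/9000$, and set
\[
R=\frac{400L}{\theta\delta},\qquad t=\epsilon\log\lambda+\frac{53}\delta .
\]
Call a pair $(x,w)$ good if $\cE(x,V_w)\le R$ and $f_w(x)\le\lambda e^t$. Give the set of pairs the probability measure $f_w(x)\,d\gamma(x)\,d\pi(w)$. By \eqref{meanE}, the first condition fails with probability at most $\delta/8$. By \eqref{tail}, \eqref{meanJ} and $\beta\le1$, the second fails with probability at most
\[
\frac{e(400\,\theta\log\lambda+2)+1}{t-1}\le\frac\delta8 .
\]

So for all $x$ outside a set of $\gamma$-measure at most $\delta/2$, the set of $w$ with $(x,w)$ good has measure at least $\frac12$ for $f_w(x)\,d\pi(w)$. For such $x$,
\[
\pi\{w:\cE(x,V_w)\le R\}\ge\frac1{2\lambda e^t}.
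\]
Choose $w_1,\dots,w_k$ independently with law $\pi$, where
\[
k=\big\lceil2\lambda e^t\log(2/\delta)\big\rceil\le e^{55/\delta}\lambda^{1+\epsilon}.
\]
For each such $x$, the probability that $\cE(x,V_{w_i})>R$ for every $i$ is at most $\delta/2$. Hence the expected $\gamma$-measure of $\{x:\min_i\cE(x,V_{w_i})>R\}$ is at most $\delta$. Some choice of $w_1,\dots,w_k$ therefore satisfies \eqref{count} and \eqref{close}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_flow}]
Huisken's formula gives $1\le F(\Sigma_\tau)\le\lambda$ and
\[
\log F(\Sigma_{\tau_2})-\log F(\Sigma_{\tau_1})\ge\int_{\tau_1}^{\tau_2}\beta(\Sigma_\tau)^2\,\frac{d\tau}\tau .
\]
Thus $\int\beta(\Sigma_\tau)^2\,d\tau/\tau\le\log\lambda$, and we may take $Z=\{\tau:\beta(\Sigma_\tau)>1\}$.

Now let a tangent flow or a blow-down be taken along $\tau_j\to0$ or $\tau_j\to\infty$. After passing to a subsequence, $\beta(\Sigma_{c\tau_j})\to0$ for almost every $c\in[1,2]$. By the compactness theorem for integral Brakke flows \cite[Theorem 7.1]{I} and the self-similarity of the limit, we can choose such a $c$ and a further subsequence for which $\Sigma_{c\tau_j}$ converges as a varifold to the time $-1$ slice.

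The entropy bound makes the measures $\gamma$, lifted to the Grassmann bundle, tight, so they converge weakly. Apply Theorem \ref{thm_planes} to each $\Sigma_{c\tau_j}$. Along a subsequence the number of planes is constant and the planes converge. Since \eqref{close} is a closed condition on $(x,P)$, it passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sphere}]
Apply Theorem \ref{thm_planes}, with $\delta/2$ in place of $\delta$, to the cone over $M$, which has dimension $n=\ell+1$. Under $\gamma$, the point $y=x/|x|$ is uniformly distributed on $M$, and $|x|^2/2$ is an independent $\chi^2$ variable with $n$ degrees of freedom. So $|x|^2\ge n$ with probability at least $\frac12$. Hence all but a fraction $\delta$ of the points $y\in M$ satisfy
\[
n\min_i\dist(y,V_i)^2\le\frac{4C\log\lambda}{\epsilon\delta^2}.
\]
Finally, $\dist(y,V_i)$ is the sine of the spherical distance from $y$ to the great sphere in $V_i$.
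\end{proof}

The next two examples show that Theorem \ref{thm_planes} is optimal. Recall from \cite{S} that $\lambda(S^\ell)$ decreases from $\sqrt{2\pi/e}<2$ to $\sqrt2$ as $\ell\to\infty$.

\begin{exam}\label{ex_union}
Let $\Sigma$ be the union of $j$ shrinking spheres $S^n(\sqrt{2n})$ lying in mutually orthogonal subspaces. Then $\lambda(\Sigma)\le2j$. Tangent planes of different spheres satisfy $|P(x)-P(y)|^2=2n$. So for a given $V$, the set $\{\cE(\cdot,V)<n/2\}$ meets at most one sphere. Once $n$ is large, \eqref{close} therefore requires at least $(1-\delta)j$ planes.
\end{exam}

\begin{exam}\label{ex_product}
Let $\Sigma$ be the product of $m$ copies of $S^\ell(\sqrt{2\ell})$. Its codimension is $m$, its entropy is $\lambda=\lambda(S^\ell)^m\le2^m$, and $\int P^\perp d\gamma=I/(\ell+1)$. For any $n$-dimensional subspace $V$,
\[
|P-P_V|^2=2m-2\tr(P^\perp P_{V^\perp}),\qquad
\int\tr(P^\perp P_{V^\perp})\,d\gamma=\frac m{\ell+1}.
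\]
By Markov's inequality, $\gamma\{\cE(\cdot,V)\le m\}\le2/(\ell+1)$. Letting $\ell\to\infty$, we see that no number of planes bounded in terms of $\lambda$ can bring the excess below $m\ge\log_2\lambda$ on half of $\Sigma$.

This self-shrinker also satisfies \eqref{gap}, and $\kappa=m\ell/(\ell+1)$. Thus $\lambda^{1/\kappa}\to\sqrt2$ as $\ell\to\infty$.
\end{exam}

\section{More on the approximation by planes}

When $\cL$ has a spectral gap, there are no low frequencies to separate, and Theorem \ref{thm_gauss} can be used directly.

\begin{proof}[Proof of Theorem \ref{thm_gap}]
We first recall why stability in $\R^{N+1}$ implies \eqref{gap}; compare \cite{CM3}. If $\int f\,d\gamma=0$, then the normal field $fe_{N+1}$ is orthogonal in $L^2(\gamma)$ to $\vec{\mathbf H}$ and to the normal parts of all constant vectors. So $F$-stability says that its second variation is nonnegative. That second variation is $\int(|\nabla f|^2-\frac12f^2)\,d\rho$.

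Assume \eqref{gap}. Then $\sigma$ consists of an atom of mass $|\bar P|^2$ at $0$ and a measure of mass $\kappa$ on $[\frac12,\infty)$. The function $g$ is increasing, and
\[
g(\tfrac12)=\sum_{j=1}^\infty\Big(\frac1{2j+1}-\frac1{2j+2}\Big)=\log2-\frac12 .
\]
Hence \eqref{gauss_shrinker} gives $(\log2-\frac12)\kappa\le\log\lambda$, which is \eqref{exponential}.

Integrating $\cL(x_ix_j)=2P_{ij}-x_ix_j$, we obtain
\begin{equation}\label{covariance}
\int_\Sigma x\otimes x\,d\gamma=2\bar P .
\end{equation}
Let $V$ be spanned by eigenvectors for the $n$ largest eigenvalues of $\bar P$. As in \eqref{tilt}, we have $\tr(P_{V^\perp}\bar P)\le\kappa$. Therefore
\[
\int_\Sigma\cE(x,V)\,d\gamma=4\tr(P_{V^\perp}\bar P)\le4\kappa\le21\log\lambda . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_balanced}]
Let $\Sigma$ be the cone over $M$, so that $n=\ell+1$ and $N=n+m$. We check \eqref{gap} by expanding a function in eigenfunctions of $M$.

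For radial functions, \eqref{gap} is the Gaussian Poincar\'e inequality on $\R^n$. For a function $u(\varrho)\psi(y)$, where $\varrho=|x|$ and $\psi$ has eigenvalue $\nu\ge\ell$, the Rayleigh quotient is
\[
\frac{\int_0^\infty(u'^2+\nu\varrho^{-2}u^2)\,\varrho^{\ell}e^{-\varrho^2/4}\,d\varrho}{\int_0^\infty u^2\varrho^{\ell}e^{-\varrho^2/4}\,d\varrho}.
\]
This is at least its value for $\nu=\ell$. That value is the Rayleigh quotient of the mean zero function $u(|x|)\,x_1/|x|$ on $\R^n$, so it is at least $\frac12$. Thus \eqref{gap} holds.

Since $M$ is balanced, \eqref{covariance} gives $\bar P=\frac nNI$, and so $\kappa=nm/(n+m)$. The volume bound now follows from \eqref{exponential}.

In the stated ranges of $\ell$ and $m$ we have $\kappa\ge2.1$, and
\[
2.1\,(\log2-\tfrac12)>0.4056>\log\tfrac32 .
\]
Hence $\vol(M)>\frac32\vol(S^\ell)$. For $\ell\ge4$, the smallest minimal Clifford hypersurface has volume at most $\frac32\vol(S^\ell)$; see \cite[Section 2]{O}. This completes the proof.
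\end{proof}

\end{document}
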